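\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Solitary Waves of the Vlasov--Poisson System\\ with Prescribed End States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solitary waves of the two-species Vlasov--Poisson system on the line.
Suzuki, Takayama, and Zhang reduced their existence to the existence of a suitable distribution of trapped ions.
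We decide when such a distribution exists.
For arbitrary integrable end states, we give a necessary and sufficient condition, in terms of the end states alone, for the existence of a solitary wave of given speed and amplitude.
We also determine whether there is no wave, exactly one, or infinitely many.
For Boltzmann electrons, solitary waves of the polarity that traps ions exist exactly when the kinetic Bohm criterion fails, and their amplitudes fill an interval with a sharp universal bound.
We then extend the criterion to potentials with finitely many nondegenerate extrema of either sign and, for Maxwellian end states, to potentials of any shape.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] Vlasov--Poisson system, Solitary Waves, Trapped Particles, Bohm Criterion
\item[{\it 2020 Mathematics Subject Classification:}] 35Q83, 35C07, 45E10, 76X05
\end{description}

\section{Introduction}

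A collisionless plasma of positive ions and electrons which varies in one space direction is governed by the Vlasov--Poisson system
\begin{gather}
\partial_t f_\pm+\xi_1\partial_x f_\pm\pm q_\pm\partial_x\phi\,\partial_{\xi_1}f_\pm=0,\label{VP1}\\
\partial_{xx}\phi=e_+\int_{\R^n}f_+\,d\xi-e_-\int_{\R^n}f_-\,d\xi.\label{VP2}
\end{gather}
Here $x\in\R$ is the position and $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$ is the velocity.
The distributions of the ions and electrons are $f_+$ and $f_-$, the electrostatic potential is $-\phi$, and $q_\pm,e_\pm>0$ are constants.
We ask which localized waves can travel with a given speed through a given homogeneous plasma.

In plasma physics the question goes back to Bernstein, Greene, and Kruskal \cite{BGK}.
They observed that the distribution of trapped particles is not fixed by the state at infinity.
They recovered it from a prescribed potential by solving Abel equations, one extremum after another.
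Alternatively, one prescribes the distributions and finds the potential by the method of Sagdeev \cite{Sa}; see the reviews \cite{H2,Sc}.
The solution of the Abel equation need not be nonnegative.
For particular families of potentials, this leads to restrictions on the width and amplitude of the wave \cite{CTT,H1}.

On the mathematical side, periodic and solitary waves and their stability were studied in \cite{GS1,GS2,GL}, and periodic two-species waves with piecewise constant distributions were studied in \cite{Ro}.
The work closest to ours is that of Suzuki, Takayama, and Zhang \cite{STZ}.
Under local $L^p$ assumptions with $p>2$, their Theorem 2.3 states that a solitary wave exists if and only if one can find an amplitude $\beta$ and a distribution $G\ge0$ of trapped ions whose Sagdeev potential has the right shape.
Given such a pair $(\beta,G)$, their Theorem 2.5 decides whether the wave is unique.
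These results leave open which end states admit a pair $(\beta,G)$, and which amplitudes occur.

We answer both questions, for all integrable end states.
The answer is read off from one explicit function $W$ of the end states.
Apart from necessary conditions on the reflected electrons and on $W$ near zero, $\beta$ is the amplitude of a wave with trapped ions if and only if $W(\vp)/\sqrt\vp$ exceeds at $\vp=\beta$ all its earlier values and has a positive derivative there.
We also treat potentials with several extrema, which are excluded in \cite{STZ} and may trap both species.

Section \ref{S2} deals with solitary waves in the sense of \cite{STZ}, and Section \ref{S3} with waves of more general shape.

\medskip
\noindent{\bf Notation.}
For $\gamma\in\R$ we write $[t]_+^\gamma:=t^\gamma$ if $t>0$ and $[t]_+^\gamma:=0$ if $t\le0$.
The indicator function of a set $J$ is $\one_J$.
Integrals with respect to $\xi'$ are omitted when $n=1$.
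Equalities between distribution functions are understood almost everywhere.
We use the Abel operator and its primitive,
\[
\cA g(\vp):=\int_0^\vp\frac{g(s)}{\sqrt{\vp-s}}\,ds,\qquad
\cK g(\vp):=\int_0^\vp\cA g(t)\,dt=2\int_0^\vp g(s)\sqrt{\vp-s}\,ds.
\]
Abel's identity $\cA\cA g(\vp)=\pi\int_0^\vp g\,ds$ shows that they are injective on integrable functions.

\section{Solitary Waves}\label{S2}

A traveling wave $f_\pm=F_\pm(X,\xi)$, $\phi=\Phi(X)$, $X=x-\alpha t$, with end states $F_\pm^\infty$ solves
\begin{subequations}\label{P}
\begin{gather}
(\xi_1-\alpha)\partial_XF_\pm\pm q_\pm\Phi'\,\partial_{\xi_1}F_\pm=0,\label{Pa}\\
\Phi''=e_+\int_{\R^n}F_+\,d\xi-e_-\int_{\R^n}F_-\,d\xi,\label{Pb}\\
\lim_{|X|\to\infty}\|F_\pm(X,\cdot)-F_\pm^\infty\|_{L^1(\R^n)}=0,\qquad\lim_{|X|\to\infty}\Phi(X)=0.\label{Pc}
\end{gather}
\end{subequations}

\begin{defn}\label{def}
A \emph{localized wave} consists of nonnegative $F_\pm\in C(\R;L^1(\R^n))$ and $\Phi\in C^2(\R)$, $\Phi\not\equiv0$, which satisfy \eqref{Pb} and \eqref{Pc}, and satisfy \eqref{Pa} weakly against test functions in $C_0^1(\R\times\R^n)$.
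It is a \emph{solitary wave} if moreover $X\Phi'(X)<0$ for $X\ne0$.
Its \emph{amplitude} is then $\Phi(0)$.
A solitary wave has \emph{trapped ions} if $F_+$ is not zero on the set $\{(\xi_1-\alpha)^2<2q_+\Phi(X)\}$.
\end{defn}

Solitary waves are exactly the solutions of \cite[Definition 2.1]{STZ}.
As noted there, the opposite polarity is covered by the symmetry
\begin{equation}\label{mirror}
(F_\pm,\Phi,e_\pm,q_\pm)\longmapsto(F_\mp,-\Phi,e_\mp,q_\mp).
\end{equation}
Throughout the paper we assume only that
\begin{equation}\label{H}
\alpha\in\R,\qquad0\le F_\pm^\infty\in L^1(\R^n),\qquad e_+\int_{\R^n} F_+^\infty\,d\xi=e_-\int_{\R^n} F_-^\infty\,d\xi=:N.
\end{equation}
The last equality is forced by \eqref{Pb} and \eqref{Pc}.

We describe the end states by their energy distributions
\[
a_\pm(E):=e_\pm\sqrt{\frac{q_\pm}2}\sum_{\sigma\in\{1,-1\}}\int_{\R^{n-1}}F_\pm^\infty\bigl(\alpha+\sigma\sqrt{2q_\pm E},\xi'\bigr)\,d\xi',\qquad E>0,
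\]
so that $\int_0^\infty a_\pm E^{-1/2}dE=N$. For $\vp\in\R$ we set
\begin{gather}
\vr_\pm(\vp):=\int_0^\infty a_\pm(E)[E\pm\vp]_+^{-1/2}\,dE\in[0,\infty],\notag\\
W(\vp):=\int_0^\vp(\vr_--\vr_+)\,dt=2\sum_\pm\int_0^\infty a_\pm(E)\bigl(\sqrt E-[E\pm\vp]_+^{1/2}\bigr)\,dE.\label{W}
\end{gather}
The last bracket is at most $|\vp|E^{-1/2}$ in modulus, so $W$ is finite and continuous.
On $[0,\infty)$, $-W$ is the function $V^\infty$ of \cite{STZ}.

Let $I_-$ be the interval, possibly empty, of all $\beta>0$ such that
\begin{subequations}\label{I}
\begin{gather}
F_-^\infty(\alpha+w,\xi')=F_-^\infty(\alpha-w,\xi')\quad\text{for }0<w<\sqrt{2q_-\beta},\label{Ia}\\
\text{the restriction of $\vr_-$ to $[0,\beta]$ is finite and continuous.}\label{Ib}
\end{gather}
\end{subequations}
Under the $L^p$ assumption of \cite{STZ}, the condition \eqref{Ib} is automatic \cite[Lemma 2.2]{STZ}.
The function $\vr_+$ is always continuous on $[0,\infty)$.
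Hence, for $\beta\in I_-$, we have $W\in C^1([0,\beta])$ and $W(0)=W'(0)=0$.
Derivatives at $\beta$ are taken from the left. We put
\[
R(\vp):=\frac{W(\vp)}{\sqrt\vp}\quad(\vp>0),\qquad R(0):=0.
\]
Finally, with the convention $1/0=\infty$, we introduce the \emph{tail condition}
\begin{equation}\label{T}
\int_0^\delta\frac{d\vp}{\sqrt{\max\{-W(\vp),0\}}}=\infty\qquad\text{for every }\delta>0.
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{H}, and let $\beta>0$.
\begin{enumerate}[(a)]
\item A solitary wave of amplitude $\beta$ with trapped ions exists if and only if $\beta\in I_-$, the condition \eqref{T} holds, and
\begin{equation}\label{record}
R(\vp)<R(\beta)\quad\text{for }0\le\vp<\beta,\qquad R'(\beta)>0.
\end{equation}
In this case there is a continuum of such waves with distinct potentials and $\Phi''(0)<0$.
\item A solitary wave of amplitude $\beta$ without trapped ions exists if and only if $\beta\in I_-$, the condition \eqref{T} holds, and
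\begin{equation}\label{free}
W<0\quad\text{on }(0,\beta),\qquad W(\beta)=0,\qquad\int_{\beta/2}^\beta\frac{d\vp}{\sqrt{-W(\vp)}}<\infty.
\end{equation}
Over all amplitudes, there is at most one wave without trapped ions.
\end{enumerate}
\end{thm}

\begin{rem}\label{remT}
Part (b) is the case $G\equiv0$ of \cite[Theorem 2.3]{STZ} with the $L^p$ assumption removed. The substance of the theorem is part (a).
The condition \eqref{T} is mild.
Since $\vr_+\le N$ on $[0,\infty)$, it holds whenever $\vr_-(\vp)\ge N-C\vp$ for small $\vp>0$.
It also holds whenever $W$ is positive at points arbitrarily close to $0$ on the right.
It cannot be dropped, as we show in subsection \ref{S2.6}.
\end{rem}

The waves can now be counted without knowing one of them in advance.

\begin{thm}\label{count}
Assume \eqref{H}. A solitary wave with trapped ions exists if and only if
\begin{equation}\label{exist}
\text{\eqref{T} holds and $W>0$ at some point of $I_-$.}
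\end{equation}
If \eqref{exist} holds, there are infinitely many solitary waves.
If it fails, there is exactly one when the conditions of Theorem \ref{main}(b) hold for some $\beta$, and there is none otherwise.
\end{thm}

For Maxwellian electrons centered at the speed $\alpha$, the electron density in a solitary wave obeys the Boltzmann relation (see \cite[Corollary 2.6]{STZ}). The criterion then reduces to one inequality.

\begin{cor}\label{boltz}
Assume \eqref{H} with $N>0$, and let $F_-^\infty$ be a multiple of $e^{-\kappa\{(\xi_1-\alpha)^2+|\xi'|^2\}/(2q_-)}$, where $\kappa>0$.
A solitary wave exists if and only if
\begin{equation}\label{bohm}
q_+\int_{\R^n}\frac{F_+^\infty(\xi)}{(\xi_1-\alpha)^2}\,d\xi>\kappa\int_{\R^n}F_+^\infty(\xi)\,d\xi,
\end{equation}
where the left side may be infinite.
In that case every solitary wave has trapped ions, and the set of amplitudes is $(0,\bar\beta)$, where $\bar\beta$ is the unique positive zero of
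\begin{equation}\label{B}
B(\vp):=\frac N\kappa\bigl\{(1+2\kappa\vp)e^{-\kappa\vp}-1\bigr\}-2\int_0^\infty a_+(E)\Bigl(\sqrt E-\frac E{\sqrt{E+\vp}}\Bigr)dE.
\end{equation}
Moreover $\kappa\bar\beta<x_*$, where $x_*\approx1.256$ is the positive root of $e^x=1+2x$.
No smaller constant is valid for all $F_+^\infty$.
\end{cor}

The negation of \eqref{bohm} is the kinetic Bohm criterion in the frame of the wave. This criterion is known as a necessary condition for plasma sheaths \cite{ST}.

The proofs are arranged as follows.
Subsection \ref{S2.1} reduces the problem to the search for a function $g\ge0$ such that $\cK g$ lies above $W$ and meets it at $\beta$.
Subsection \ref{S2.2} shows that \eqref{record} is the exact condition for this.
The main difficulty is to keep $\cK g-W$ so small near $0$ that $\Phi$ does not reach zero at a finite point, although $W$ is only $C^1$.
This is done in subsection \ref{S2.3}.
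The theorems and the corollary are proved in subsections \ref{S2.4} and \ref{S2.5}, and subsection \ref{S2.6} gives two examples.

\subsection{Reduction to the Sagdeev potential}\label{S2.1}

The reduction is that of \cite[subsections 2.1 and 2.2]{STZ}. We give a proof that needs only \eqref{H} and also serves in Section \ref{S3}.

Let $w:=\xi_1-\alpha$. The energies $E_\pm:=w^2/(2q_\pm)\mp\Phi(X)$ solve \eqref{Pa}.
For a localized wave, we extend $(F_\pm,\Phi)$ to $X\in[-\infty,\infty]$ by \eqref{Pc}.
Since $\Phi''$ is bounded, $\Phi'\to0$ as $|X|\to\infty$.
For $\sigma\in\{1,-1\}$ we define
\[
\hat F_\pm^\sigma(X;E,\xi'):=F_\pm\bigl(X,\alpha+\sigma\sqrt{2q_\pm(E\pm\Phi(X))},\xi'\bigr)\quad\text{if }E>\mp\Phi(X),
\]
and $\hat F^\sigma_\pm:=0$ otherwise. With $a_\pm(X;E):=e_\pm\sqrt{q_\pm/2}\sum_\sigma\int\hat F_\pm^\sigma\,d\xi'$ we have
\begin{equation}\label{dens}
e_\pm\int_{\R^n}F_\pm(X,\xi)\,d\xi=\int_\R a_\pm(X;E)[E\pm\Phi(X)]_+^{-1/2}\,dE.
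\end{equation}

\begin{lem}\label{transport}
Every localized wave has the following properties.
\begin{enumerate}[(a)]
\item For an interval $J\subset[-\infty,\infty]$, the restriction of $\hat F_\pm^\sigma(X;\cdot)$ to $\{E>\sup_J(\mp\Phi)\}$ does not depend on $X\in J$.
\item For every $X\in[-\infty,\infty]$, $\hat F_\pm^{1}(X;\cdot)=\hat F_\pm^{-1}(X;\cdot)$ on $\{E<\sup_\R(\mp\Phi)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\theta\in C_0^1(\R^n)$, the fluxes
\[
j^\sigma(X):=\int_{\sigma w>0}|w|\,\theta(E_\pm,\xi')F_\pm\,d\xi=q_\pm\iint\theta\,\hat F_\pm^\sigma\,dE\,d\xi'
\]
are continuous on $[-\infty,\infty]$.
Suppose that $\theta$ is supported in $\{E>\sup_J(\mp\Phi)\}$ and that $\chi\in C^1_0(\R)$ is supported in $J$.
Then $\chi(X)\theta(E_\pm,\xi')\one_{\{\sigma w>0\}}$ is an admissible test function, and it shows that $j^\sigma$ is constant on $J$. This proves (a).

For arbitrary $\theta$ and $\chi$, the test function $\chi(X)\theta(E_\pm,\xi')$ shows that $j^1-j^{-1}$ is constant.
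Thus $\hat F_\pm^1-\hat F_\pm^{-1}$ does not depend on $X$.
It vanishes on $\{E<\mp\Phi(Y)\}$ for every $Y$, which proves (b).
\end{proof}

\begin{lem}\label{build}
Let $J\subset\R$ be an open interval, let $\Phi\in C^2(J)$ be bounded, and fix a species.
Let $f^\sigma(E,\xi')\ge0$, $\sigma\in\{1,-1\}$, be integrable over bounded ranges of $E$, with $f^1=f^{-1}$ for $E<E_*:=\sup_J(\mp\Phi)$.
Put
\[
F[\vp](\xi):=f^{\operatorname{sgn}w}\bigl(w^2/(2q_\pm)\mp\vp,\xi'\bigr),
\]
and suppose that $\int F[\vp]\,d\xi$ is finite and continuous for $\vp\in\overline{\Phi(J)}$.
Then $\vp\mapsto F[\vp]$ is continuous from $\overline{\Phi(J)}$ to $L^1(\R^n)$, and $F[\Phi(X)]$ solves \eqref{Pa} weakly on $J$.
\end{lem}

\begin{proof}
Translations are continuous in $L^1$, so $\vp\mapsto F[\vp]$ is continuous into $L^1(\{\ve<|w|<1/\ve\})$ for each $\ve>0$.
The functions are nonnegative and their mass is continuous. Scheff\'e's lemma therefore gives continuity into $L^1(\R^n)$.

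If the $f^\sigma$ are smooth and vanish near $E=E_*$, then $F[\Phi(X)]$ is a $C^1$ solution.
In general, take a compact set that contains the support of the test function and is symmetric in $w$.
Let $\mu$ be the image of the Lebesgue measure on this set under $(X,\xi)\mapsto(E_\pm,\xi')$.
Then $f^\sigma\in L^1(\mu)$ and $\mu(\{E=E_*\})=0$.
Hence the pair $(f^1,f^{-1})$ is a limit in $L^1(\mu)$ of smooth pairs of the above kind, and the weak form passes to the limit.
\end{proof}

For a solitary wave of amplitude $\beta$, we call $g(s):=a_+(0;-s)$, $0<s<\beta$, its \emph{trapped profile}.

\begin{lem}\label{reduction}
A measurable function $g\ge0$ on $(0,\beta)$ is the trapped profile of a solitary wave of amplitude $\beta$ if and only if $\beta\in I_-$, $\cA g$ is finite and continuous on $[0,\beta]$, and $V:=\cK g-W$ satisfies
\begin{equation}\label{V}
V>0\ \text{ on }(0,\beta),\quad V(\beta)=0,\quad\int_0^{\beta/2}\frac{d\vp}{\sqrt V}=\infty,\quad\int_{\beta/2}^\beta\frac{d\vp}{\sqrt V}<\infty.
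\end{equation}
The functions $g$ and $\Phi$ determine each other.
The wave has no trapped ions exactly when $g=0$, and it is then determined by $\beta$.
\end{lem}

\begin{proof}
Consider a solitary wave. Lemma \ref{transport}(b) at $X=-\infty$ gives \eqref{Ia}.
Lemma \ref{transport}(a), applied on half lines, shows that the electrons and the ions with $E>0$ are given by the end states.
Applied between $X$ and $0$, it gives $a_+(X;-s)=g(s)$ for $0<s<\Phi(X)$.
By \eqref{dens}, for every $X$,
\begin{equation}\label{dens2}
e_+\int F_+\,d\xi=\vr_+(\Phi)+\cA g(\Phi),\qquad e_-\int F_-\,d\xi=\vr_-(\Phi).
\end{equation}
The map $\Phi:[-\infty,0]\to[0,\beta]$ is a homeomorphism, so $\vr_-$ and $\cA g$ are continuous on $[0,\beta]$.
Now \eqref{Pb} reads $\Phi''=V'(\Phi)$. Hence $(\Phi')^2=2V(\Phi)$ and
\begin{equation}\label{quad}
|X|=\int_{\Phi(X)}^\beta\frac{d\vp}{\sqrt{2V(\vp)}}.
\end{equation}
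This gives \eqref{V}. Together with the injectivity of $\cK$, it also gives the last two assertions.

Conversely, define $\Phi$ by \eqref{quad}.
For $X\ne0$ we have $\Phi'=-(\operatorname{sgn}X)\sqrt{2V(\Phi)}$ and $\Phi''=V'(\Phi)$.
Both extend continuously to $X=0$, so $\Phi\in C^2(\R)$.
Set $f_\pm^\sigma(E,\xi'):=F_\pm^\infty(\alpha+\sigma\sqrt{2q_\pm E},\xi')$ for $E>0$, and
\begin{equation}\label{lift}
f_+^\sigma(-s,\xi'):=\frac{g(s)}{e_+\sqrt{2q_+}}\one_{[0,1]^{n-1}}(\xi'),\qquad0<s<\beta.
\end{equation}
Let $f^\sigma_\pm$ vanish elsewhere.
Lemma \ref{build} yields $F_\pm$ satisfying \eqref{Pa}, \eqref{Pc}, and \eqref{dens2}, and therefore \eqref{Pb}.
\end{proof}

\subsection{The condition at the crest}\label{S2.2}

The role of $R$ comes from the two identities
\begin{equation}\label{key}
\frac{\cK g(\vp)}{\sqrt\vp}=2\int g(s)\Bigl[1-\frac s\vp\Bigr]_+^{1/2}ds,\qquad
2\vp\,\cA g(\vp)-\cK g(\vp)=2\int_0^\vp\frac{s\,g(s)}{\sqrt{\vp-s}}\,ds.
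\end{equation}
In particular, $\cK g(\vp)/\sqrt\vp$ is nondecreasing when $g\ge0$.
A related monotonicity of the kernel is used in \cite[Lemma 2.11]{STZ} to rearrange a given trapped distribution.

\begin{lem}\label{necessary}
If a solitary wave of amplitude $\beta$ exists, then \eqref{T} holds. If it has trapped ions, then \eqref{record} holds.
\end{lem}

\begin{proof}
Since $V\ge\max\{-W,0\}$, the condition \eqref{T} follows from \eqref{V}.
Let $g\ne0$. By \eqref{key}, we have $R(\beta)=\cK g(\beta)/\sqrt\beta>0$ and $R(\vp)<\cK g(\vp)/\sqrt\vp\le R(\beta)$ on $(0,\beta)$.
Moreover $V'(\beta)\le0$, so that
\[
2\beta^{3/2}R'(\beta)=2\beta W'(\beta)-W(\beta)\ge2\beta\cA g(\beta)-\cK g(\beta)>0.\qedhere
\]
\end{proof}

Let $\cG$ be the set of measurable $g\ge0$ on $(0,\beta)$ that are bounded on $(\ve,\beta)$ for each $\ve>0$ and satisfy $\cA g(\vp)\to0$ as $\vp\to0$.
Such a function is integrable, because
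\begin{equation}\label{mass}
\int_0^\vp g\,ds\le\sqrt\vp\,\cA g(\vp).
\end{equation}
Splitting $g$ at $\vp/2$ shows that $\cA g$ is continuous at every $\vp\in(0,\beta]$ as well.

The next lemma completes any admissible behavior near $0$ to a full profile. It places the missing ions close to the separatrix $s=0$.

\begin{lem}\label{crest}
Let $U\in C^1([0,\beta])$ with $U(0)=0$, and put $S(\vp):=U(\vp)/\sqrt\vp$, $S(0):=0$.
Suppose that $S<S(\beta)$ on $[0,\beta)$ and $S'(\beta)>0$.
Let $g_*\in\cG$ satisfy $\cK g_*>U$ on some interval $(0,\delta]$.
Then there is a continuum of nonzero functions $g\in\cG$, each equal to $g_*$ near $0$, such that
\[
\cK g>U\ \text{ on }(0,\beta),\qquad\cK g(\beta)=U(\beta),\qquad\cA g(\beta)<U'(\beta).
\]
\end{lem}

\begin{proof}
The function $S$ is continuous and $S(\beta)>0$. After decreasing $\delta$, we may assume $S\le S(\beta)/2$ on $[0,\delta]$.
For $0<\ve<\delta/8$, put
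\[
g_\ve:=g_*\one_{(0,4\ve)}+\frac{\lambda_\ve}\ve\one_{(\ve,2\ve)},
\]
where $\lambda_\ve$ is determined by $\cK g_\ve(\beta)=U(\beta)$.
Since $\int_0^{4\ve}g_*\,ds\to0$, we have $2\lambda_\ve\to S(\beta)$ as $\ve\to0$. Let $\ve$ be small.

On $(0,4\ve]$ we have $\cK g_\ve\ge\cK g_*>U$.
On $[4\ve,\delta]$ we have $\cK g_\ve/\sqrt\vp\ge\sqrt2\lambda_\ve>S(\beta)/2\ge S$.
On $[\delta,\beta]$, the function $\cK g_\ve/\sqrt\vp-S$ vanishes at $\beta$ and converges in $C^1$ to $S(\beta)-S$.
This limit is positive on $[\delta,\beta)$ and has a negative derivative at $\beta$, so the same holds for small $\ve$.
Finally, if $\ve<\ve'$, then $g_\ve\le g_*<g_{\ve'}$ on $(\max\{2\ve,\ve'\},2\ve')$. Thus the functions $g_\ve$ are distinct.
\end{proof}

\subsection{Construction of the tails}\label{S2.3}

In this subsection we fix $\beta\in I_-$ and prove the following lemma.

\begin{lem}\label{tail}
If \eqref{T} holds, there exist $g_*\in\cG$ and $\delta\in(0,\beta]$ such that
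\[
\cK g_*>W\ \text{ on }(0,\delta],\qquad\int_0^\delta\frac{d\vp}{\sqrt{\cK g_*-W}}=\infty.
\]
\end{lem}

One cannot simply prescribe $\cK g_*=W+\vp^2$ and invert $\cK$. The result need not be nonnegative, or even a function.
Instead we let $\cK g_*$ follow $W$ very closely on a sequence of short intervals that accumulate at $0$.
Each interval produces an almost flat part of $\Phi$ whose length is bounded below.
We begin with a local majorant of $W$.

\begin{lem}\label{majorant}
Let $x\in(0,\beta)$ be a Lebesgue point of $a_-$, and let $J_\ell:=[x-\ell,x+\ell]$.
For small $\ell>0$ there is $W^\ell\in C^2(J_\ell)$ such that $W^\ell>W$ and $\int_{J_\ell}(W^\ell-W)\,d\vp\le\ell^3$.
Moreover, uniformly on $J_\ell$ as $\ell\to0$,
\[
W^\ell-W=o(\ell),\qquad(W^\ell)'=W'(x)+o(1),\qquad(W^\ell)''=o(1/\ell).
\]
\end{lem}

\begin{proof}
Take a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1/2]$ and $\zeta=1$ on $[1,\infty)$.
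The kernel $k_r(t):=\zeta(t/r)[t]_+^{1/2}$ satisfies
\[
0\le[t]_+^{1/2}-k_r(t)\le\sqrt r\,\one_{(0,r)}(t),\qquad|k_r''(t)|\le C\max\{r,|t|\}^{-3/2},\qquad\int_\R k_r''\,dt=0.
\]
By assumption, $\mu(t):=t^{-1}\int_{x-t}^{x+t}|a_-(E)-a_-(x)|\,dE\to0$ as $t\to0$.
In particular, $\int_{J_{2\ell}}a_-\,dE\le K\ell$ for small $\ell$, where $K:=4a_-(x)+1$.
Let $\eta:=1/(2+2K)$ and define $r$ by $r^{3/2}=\eta\ell^2$, so that $r=o(\ell)$. Set
\[
W^\ell(\vp):=W(\vp)+\eta\ell^2+2\int_0^\infty a_-(E)\bigl([E-\vp]_+^{1/2}-k_r(E-\vp)\bigr)\,dE.
\]
Then $0<W^\ell-W\le\eta\ell^2+2K\ell\sqrt r$ on $J_\ell$, and
\[
\int_{J_\ell}(W^\ell-W)\,d\vp\le2\eta\ell^3+2K\ell r^{3/2}=\ell^3.
\]

By \eqref{W}, the singular kernel cancels in $W^\ell$. Hence $W^\ell$ is smooth on $J_\ell$, and
\[
(W^\ell)''(\vp)=\frac12\int_0^\infty\frac{a_+(E)}{(E+\vp)^{3/2}}\,dE-2\int_\vp^\infty\bigl(a_-(E)-a_-(x)\bigr)k_r''(E-\vp)\,dE.
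\]
The first term is bounded.
In the second, the range $E\le x+2\ell$ contributes at most $Cr^{-3/2}\ell\mu(2\ell)=o(1/\ell)$.
The remaining range contributes at most
\[
C\int_{x+2\ell}^\infty\frac{|a_-(E)-a_-(x)|}{(E-x)^{3/2}}\,dE=O(\ell^{-1/2}).
\]
Here we used a dyadic decomposition and the boundedness of $\mu$ for $E$ near $x$, and $\int a_-E^{-1/2}dE<\infty$ for the other $E$.
Thus $(W^\ell)''=o(1/\ell)$, and the oscillation of $(W^\ell)'$ on $J_\ell$ tends to zero.
Its mean value on $J_\ell$ tends to $W'(x)$, because $W^\ell-W=o(\ell)$.
\end{proof}

The next lemma inserts one almost flat part by an arbitrarily small change of the density.

\begin{lem}\label{plateau}
Suppose that $W$ is positive at points of $(0,\beta)$ arbitrarily close to $0$.
Let $g\in\cG$ satisfy $\cK g>W$ on $(0,\beta]$, and let $0<\ve<\beta$.
Then there is $\tilde g\in\cG$ with $\cK\tilde g>W$ on $(0,\beta]$ and
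\[
\tilde g=g\ \text{ on }(\ve,\beta),\qquad\cA|\tilde g-g|\le\ve\ \text{ on }[0,\beta],\qquad\int_0^\ve\frac{d\vp}{\sqrt{\cK\tilde g-W}}>\frac14.
\]
\end{lem}

\begin{proof}
\emph{Step 1: a transversal crossing.}
Let $\omega:=\ve/4$. Choose $d\in(0,\ve)$ with $|W'|\le\omega$ and $\cA g\le\omega$ on $[0,d]$, and then $x_1\in(0,d/16)$ with $W(x_1)>0$.
Choose $s_0\in(0,x_1)$ so small that $u:=\cK(g\one_{(0,s_0)})$ satisfies $2u(x_1)<W(x_1)$.
The hypotheses show that $g$ is not zero on any interval $(0,s)$, so $u>0$ on $(0,\beta]$.
The $C^1$ function $Q:=W/u$ satisfies $Q<1$ on $(0,s_0]$ and $Q(x_1)>2$.

The critical values of $Q$ on $[s_0,x_1]$ form a null set by Sard's theorem.
Since $Q$ is Lipschitz there, so do its values at the points that are not Lebesgue points of $a_-$.
Take $\lambda\in(1,2)$ outside both sets. Let $x\in(s_0,x_1)$ be the first point at which $Q=\lambda$, and put $v:=\lambda u$.
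Then $x$ is a Lebesgue point of $a_-$, the function $v$ is nondecreasing and is smooth near $x$, and
\[
v>W\ \text{ on }(0,x),\qquad v(x)=W(x),\qquad c:=W'(x)-v'(x)\in(0,\omega].
\]

\emph{Step 2: following $W$ beyond the crossing.}
By Lemma \ref{majorant}, we can fix $\ell$ so small that $J_\ell\subset(s_0,x_1)$ and $z:=W^\ell-v$ satisfies
\[
\frac c2\le z'\le2c,\quad|z''|\le\frac c{8\ell}\quad\text{on }J_\ell,\qquad z(x-\ell)<0<z(x).
\]
Let $0<\eta<\min\{\ell^2,|z(x-\ell)|\}$. Take a smooth convex function $\Theta$ equal to $\max\{t,0\}$ for $|t|\ge\eta$.
Then $0\le\Theta'\le1$ and $0\le\Theta(t)-\max\{t,0\}\le\eta$.
Let $y_0$ be the $C^1$ function that vanishes to the left of $J_\ell$, equals $\Theta(z)$ on $J_\ell$, and is affine to the right of $J_\ell$.
Define $y_1$ by $y_1(0)=y_1'(0)=0$ and $y_1''=(2\omega/\ell)\one_{(x+\ell/2,x+\ell)}$.
The sum $y:=y_0+y_1$ satisfies
\[
0\le y'\le3\omega\ \text{ on }[0,\beta],\qquad y'\ge\omega\ \text{ on }[x+\ell,\beta].
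\]
The function $h:=\pi^{-1}\cA(y'')$ is bounded, and Abel's identity gives $\cA h=y'$ and $\cK h=y$.

We claim that $h\ge0$. It suffices to show $\cA(y_0'')(s)\ge0$ for $s>x-\ell$.
Put $s':=\min\{s,x+\ell\}$ and $D:=s-x+\ell$.
On $J_\ell$ we have $y_0''=(\Theta'(z))'z'+\Theta'(z)z''$, where $\Theta'(z)$ is nondecreasing and vanishes at $x-\ell$.
Also $\int_{x-\ell}^{s'}(s-t)^{-1/2}dt\le4\ell/\sqrt D$. Therefore
\[
\cA(y_0'')(s)=\int_{x-\ell}^{s'}\frac{y_0''(t)}{\sqrt{s-t}}\,dt
\ge\Theta'(z(s'))\Bigl(\frac c{2\sqrt D}-\frac c{8\ell}\cdot\frac{4\ell}{\sqrt D}\Bigr)=0.
\]

\emph{Step 3: the new profile.} Set
\[
\tilde g:=\lambda g\one_{(0,s_0)}+h\one_{(0,d)}+g\one_{(x_1,\beta)}\in\cG.
\]
Then $|\tilde g-g|\le g\one_{(0,x_1)}+h\one_{(0,d)}$.
Thus $\tilde g=g$ on $(d,\beta)$, and $\cA|\tilde g-g|\le4\omega=\ve$ on $[0,d]$.
This bound persists on $[d,\beta]$, where $\cA|\tilde g-g|$ is nonincreasing.

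On $(0,d]$ we have $\cK\tilde g\ge v+y$, with equality on $(0,x_1]$.
The function $v+y$ exceeds $W$ on $(0,x-\ell]$ by Step 1, and on $J_\ell$ because $v+y\ge v+z=W^\ell$.
It stays above $W$ on $[x+\ell,d]$ because $y'\ge\omega\ge W'$ there.
For $\vp\ge d$, \eqref{key} and \eqref{mass} give
\[
\frac{\cK(h\one_{(0,d)})(\vp)}{\sqrt\vp}\ge\frac{y(d)}{\sqrt d}\ge\frac{\omega\sqrt d}2\ge2\omega\sqrt{x_1}\ge2\int_0^{x_1}g\,ds\ge\frac{\cK(g\one_{(0,x_1)})(\vp)}{\sqrt\vp}.
\]
Hence $\cK\tilde g\ge\cK g>W$ on $[d,\beta]$.

Finally, on $J':=[x,x+\ell/2]$ we have $z>0$ and $y_1=0$, so that $\cK\tilde g-W\le W^\ell-W+\ell^2$.
The integral of $\cK\tilde g-W$ over $J'$ is therefore at most $3\ell^3/2$. By Jensen's inequality,
\[
\int_{J'}\frac{d\vp}{\sqrt{\cK\tilde g-W}}\ge\Bigl(\frac\ell2\Bigr)^{3/2}\Bigl(\frac{3\ell^3}2\Bigr)^{-1/2}=\frac1{\sqrt{12}}>\frac14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
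Suppose first that $W\le0$ on some $[0,\delta]$, where we may take $\delta\le\min\{\beta,1\}$.
By \eqref{T} and monotone convergence, there are $\delta=\delta_1>\delta_2>\cdots\to0$ and positive numbers $\eta_1\ge\eta_2\ge\cdots$ such that
\[
\int_{\delta_{j+1}}^{\delta_j}\frac{d\vp}{\sqrt{2\eta_j-W}}>1.
\]
Let $g_*:=\sum_j\eta_j\one_{(\delta_{j+1},\delta_j]}$.
Then $0<\cK g_*\le2\eta_j$ on $(0,\delta_j]$, and the conclusion follows.

In the remaining case Lemma \ref{plateau} applies. To start the iteration, let
\[
\omega_0(s):=s+\max_{[0,\min\{2s,\beta\}]}|W'|,\qquad g_0(s):=\frac{\omega_0(s)}{\sqrt s}.
\]
For $\vp>0$ we have $|W'(\vp)|<\frac\pi2\omega_0(\vp/2)\le\cA g_0(\vp)\le\pi\omega_0(\vp)$.
Since $W'(0)=0$, this shows that $g_0\in\cG$ and $\cK g_0>W$ on $(0,\beta]$.

Let $\ve_1:=\beta/2$. Given $g_{j-1}$ and $\ve_j$, let $g_j$ be the function provided by Lemma \ref{plateau}, and put $V_j:=\cK g_j-W$.
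Choose $\delta_j\in(0,\ve_j)$ and then $\ve_{j+1}\in(0,\delta_j/2)$ so that
\[
\int_{\delta_j}^{\ve_j}\frac{d\vp}{\sqrt{V_j}}>\frac14,\qquad4\beta\ve_{j+1}\le\min_{[\delta_j,\beta]}V_j.
\]
On each interval $(\ve,\beta)$ the sequence $g_j$ is eventually constant.
Its limit $g_*$ satisfies $\cA|g_*-g_j|\le\sum_{i>j}\ve_i\le2\ve_{j+1}$, so $g_*\in\cG$.
For $V:=\cK g_*-W$ we obtain $|V-V_j|\le2\beta\ve_{j+1}\le V_j/2$ on $[\delta_j,\beta]$.
Thus $V>0$ on $(0,\beta]$, and each of the disjoint intervals $(\delta_j,\ve_j)$ contributes at least $1/8$ to $\int V^{-1/2}d\vp$.
\end{proof}

\subsection{Solvability, uniqueness, and nonuniqueness}\label{S2.4}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions in (a) are necessary by Lemmas \ref{reduction} and \ref{necessary}.
Suppose that they hold. Take $g_*$ from Lemma \ref{tail} and apply Lemma \ref{crest} with $U=W$.
For each resulting $g$, the function $V=\cK g-W$ is positive on $(0,\beta)$, has a simple zero at $\beta$, and equals $\cK g_*-W$ near $0$.
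Hence \eqref{V} holds.
Lemma \ref{reduction} gives waves with trapped ions, distinct potentials, and $\Phi''(0)=V'(\beta)<0$.

Part (b) is Lemma \ref{reduction} with $g=0$. Uniqueness follows because \eqref{free} holds for at most one $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The condition \eqref{record} implies $W(\beta)>0$, so \eqref{exist} is necessary.
Conversely, let $\beta_1\in I_-$ and $W(\beta_1)>0$.
By Sard's theorem, the restriction of $R$ to $(0,\beta_1)$ has a regular value in $(0,R(\beta_1))$.
The first point $\beta$ at which $R$ takes this value lies in $I_-$ and satisfies \eqref{record}.
All the assertions now follow from Theorem \ref{main}.
\end{proof}

When a wave without trapped ions is already known to exist, waves with trapped ions were obtained from a positive value of $W$ in \cite[Lemmas 2.12 and 2.13]{STZ}.

\subsection{The case with the Boltzmann relation}\label{S2.5}

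\begin{proof}[Proof of Corollary \ref{boltz}]
Here $\vr_-(\vp)=Ne^{-\kappa\vp}$ for $\vp\ge0$. Thus $I_-=(0,\infty)$, and \eqref{T} holds by Remark \ref{remT}.
From \eqref{W} we find $B=2\vp W'-W=2\vp^{3/2}R'$ and
\[
e^{\kappa\vp}B'(\vp)=N(1-2\kappa\vp)-\int_0^\infty e^{\kappa\vp}\Bigl(1+\frac\vp E\Bigr)^{-3/2}\frac{a_+(E)}{\sqrt E}\,dE.
\]
The function $e^{\kappa\vp}(1+\vp/E)^{-3/2}$ has a strictly convex logarithm.
So the right side is continuous and strictly concave on $[0,\infty)$, and it vanishes at $0$.
By monotone convergence, its right derivative at $0$ is
\[
-3\kappa N+\frac32\int_0^\infty\frac{a_+(E)}{E^{3/2}}\,dE=3e_+\Bigl(q_+\int\frac{F_+^\infty}{(\xi_1-\alpha)^2}\,d\xi-\kappa\int F_+^\infty\,d\xi\Bigr).
\]

If \eqref{bohm} fails, then $B'$, $B$, $R'$, and $W$ are in turn negative on $(0,\infty)$. By Theorem \ref{main} there is no solitary wave.
If \eqref{bohm} holds, then $B$ starts from $B(0)=0$, increases strictly, and afterwards decreases strictly.
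By \eqref{B}, $B(x_*/\kappa)<0$.
Hence $B$ has a unique positive zero $\bar\beta<x_*/\kappa$, and \eqref{record} holds exactly for $\beta\in(0,\bar\beta)$.
The condition \eqref{free} never holds, since $W>0$ on $(0,\bar\beta]$.

Finally, if $a_+$ is supported in $(0,\ve)$, the last term of \eqref{B} is at most $2\ve N$ in modulus.
For any fixed $\vp\in(0,x_*/\kappa)$, we then have $B(\vp)>0$ when $\ve$ is small. So $x_*$ is optimal.
\end{proof}

\begin{rem}
In this case Lemma \ref{tail} can be replaced by the explicit choice
\[
g_*(s)=\frac1\pi\int_0^\infty\frac{\sqrt s\,a_+(E)}{\sqrt E\,(E+s)}\,dE.
\]
It satisfies $\cA g_*=N-\vr_+$ and $g_*\le\|a_+\|_{L^\infty}$.
Then $V'(\vp)=N(1-e^{-\kappa\vp})$ near $0$.
Every amplitude in $(0,\bar\beta)$ is therefore attained by an exponentially decaying potential, with a bounded trapped profile if $a_+$ is bounded.
\end{rem}

\subsection{Two examples}\label{S2.6}

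First we show that \eqref{T} cannot be removed from \eqref{exist}.
Take end states that are even in $w$, with $a_-(E)=\max\{1-E^{1/4},0\}$ and with $a_+$ the multiple of $\one_{(\ve,2\ve)}$ fixed by \eqref{H}.
Then $I_-=(0,\infty)$.
As $\ve\to0$, we have $W(1)\to\int_0^1\vr_-\,d\vp>0$. Fix $\ve$ with $W(1)>0$.
Since $a_-$ is nonincreasing, for $0<\vp\le1/2$,
\[
N-\vr_-(\vp)\ge\int_0^\vp\frac{(t+\vp)^{1/4}-t^{1/4}}{\sqrt t}\,dt=c\vp^{3/4},\qquad c>0.
\]
On the other hand, $N-\vr_+(\vp)=O(\vp)$.
Thus $-W\ge c'\vp^{7/4}$ near $0$ with $c'>0$. The condition \eqref{T} fails, and there is no solitary wave.

Next we show that the $L^p$ assumption on the trapped ions in \cite{STZ} cannot be kept for all integrable end states.
In Corollary \ref{boltz}, choose $a_+$ with $\int_0^\vp a_+E^{-1/2}dE=1/|\log\vp|$ for small $\vp$.
The left side of \eqref{bohm} is infinite, so solitary waves exist.
We have $N-\vr_+(\vp)\ge(1-2^{-1/2})/|\log\vp|$, and hence $W\ge c\vp/|\log\vp|$ near $0$.
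If $g$ were in $L^p$ near $0$ with $p>2$, then $\cK g=O(\vp^{3/2-1/p})$, which contradicts $\cK g>W$.

\section{Localized Waves with Several Extrema}\label{S3}

We now drop the assumption on the shape of $\Phi$.
We say that a localized wave has \emph{type} $(m,M)$ if $\inf\Phi=-m$ and $\sup\Phi=M$. Thus $m,M\ge0$ and $m+M>0$.
Ions with energy below $m$ may now be cut off from infinity. To take this into account, we set for $m,M\ge0$
\begin{gather*}
W_+(m,M):=W(M)+2\int_0^ma_+(E)\sqrt{E+M}\,dE,\qquad
D_+(m,M):=\vr_-(M)-\int_m^\infty\frac{a_+(E)}{\sqrt{E+M}}\,dE,
\end{gather*}
and, when $m+M>0$,
\[
R_+(m,M):=\frac{W_+(m,M)}{\sqrt{m+M}},\qquad B_+(m,M):=2(m+M)D_+(m,M)-W_+(m,M).
\]
For $M\in I_-$ we have $D_+=\partial_MW_+$ and $B_+=2(m+M)^{3/2}\partial_MR_+$. Note that $R_+(0,\cdot)=R$.

\begin{defn}
An \emph{upward step} is a move from $(m,M)$ to $(m,M')$ with $M<M'\in I_-$ such that
\begin{equation}\label{step}
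R_+(m,\vp)<R_+(m,M')\quad\text{for }M\le\vp<M',\ m+\vp>0,\qquad B_+(m,M')>0.
\end{equation}
If $(m,M)=(0,0)$, we also require \eqref{T}.
The function $B_-$ and the \emph{downward steps} from $(m,M)$ to $(m',M)$, $m'>m$, are defined through the symmetry \eqref{mirror}, which exchanges the two species and exchanges $m$ with $M$.
\end{defn}

These notions depend only on the end states and the speed.

\begin{thm}\label{multi}
Assume \eqref{H}, and let $(m,M)\ne(0,0)$.
There is a localized wave of type $(m,M)$ whose potential has finitely many critical points, all nondegenerate, if and only if $(m,M)$ can be reached from $(0,0)$ by finitely many upward and downward steps.
\end{thm}

For general end states and potentials with degenerate or infinitely many critical points, we prove only the necessary condition in Lemma \ref{top} below.
For a Maxwellian plasma, that condition gives the complete answer.

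\begin{thm}\label{maxwell}
Assume \eqref{H} with $N>0$, and let $F_\pm^\infty$ be multiples of $e^{-\kappa_\pm\{(\xi_1-\alpha)^2+|\xi'|^2\}/(2q_\pm)}$, where $\kappa_\pm>0$.
A localized wave of type $(m,M)\ne(0,0)$, of any shape, exists if and only if
\begin{equation}\label{region}
\bigl(M=0\ \text{ or }\ B_+(m,M)>0\bigr)\quad\text{and}\quad\bigl(m=0\ \text{ or }\ B_-(m,M)>0\bigr).
\end{equation}
The set of these types is bounded.
It contains types for which $M$ exceeds the number $\bar\beta$ of Corollary \ref{boltz}.
\end{thm}

Subsections \ref{S3.1} and \ref{S3.2} contain the two halves of the proof of Theorem \ref{multi}. Theorem \ref{maxwell} is proved in subsection \ref{S3.3}.

\subsection{Necessary conditions}\label{S3.1}

\begin{lem}\label{balance}
Consider a localized wave and a point $X\in\R$ such that $-m\le\Phi\le\Phi(X)=:\vp$ on $(-\infty,X]$.
Put $g_X(s):=a_+(X;m-s)$ for $0<s<m+\vp$. Then $e_-\int F_-(X,\xi)\,d\xi=\vr_-(\vp)$ and
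\begin{equation}\label{bal}
\tfrac12\Phi'(X)^2=\cK g_X(m+\vp)-W_+(m,\vp),\qquad\Phi''(X)=\cA g_X(m+\vp)-D_+(m,\vp).
\end{equation}
The same holds for a solution defined only on $(-\infty,X]$.
\end{lem}

\begin{proof}
By Lemma \ref{transport}(a), $a_-(X;E)=a_-(E)$ for $E>\vp$ and $a_+(X;E)=a_+(E)$ for $E>m$.
With \eqref{dens}, this gives the electron density and the second identity.

For $\theta\in C_0^1(\R)$, put
\[
P_\pm^\theta(Y):=\frac{e_\pm}{q_\pm}\int w^2\theta(E_\pm)F_\pm(Y,\xi)\,d\xi=2\int_\R\theta(E)a_\pm(Y;E)[E\pm\Phi(Y)]_+^{1/2}\,dE.
\]
We test \eqref{Pa} with $\chi\,w\,\theta(E_\pm)$, where $\chi$ is a test function of the position. A cutoff in $\xi'$ is removed by dominated convergence.
We obtain $(P_\pm^\theta)'=\pm e_\pm\Phi'\int\theta(E_\pm)F_\pm\,d\xi$.
We add the two identities, integrate over $(Y,X)$, and let $\theta$ increase to $1$. By \eqref{Pb},
\[
\tfrac12\Phi'(X)^2-\tfrac12\Phi'(Y)^2=2\sum_\pm\int_\R\Bigl(a_\pm(X;E)[E\pm\Phi(X)]_+^{1/2}-a_\pm(Y;E)[E\pm\Phi(Y)]_+^{1/2}\Bigr)dE.
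\]
The limit is justified because, for large $E$, both energy distributions equal $a_\pm(E)$ and the integrand is $O(a_\pm(E)E^{-1/2})$ uniformly in $Y$.

Now let $Y\to-\infty$.
The large energies are handled by dominated convergence, and the others by $P_\pm^\theta(Y)\to P_\pm^\theta(-\infty)$, which follows from \eqref{Pc}.
Inserting the values of $a_\pm(X;E)$ and using \eqref{W}, we obtain the first identity.
Only the restriction of the wave to $(-\infty,X]$ has been used.
\end{proof}

\begin{lem}\label{top}
Every localized wave of type $(m,M)$ with $M>0$ satisfies $W_+,D_+,B_+\ge0$ at $(m,M)$.
If $W_+(m,M)>0$, then $B_+(m,M)>0$.
\end{lem}

\begin{proof}
At a point $X$ with $\Phi(X)=M$, \eqref{bal} gives $W_+=\cK g_X(m+M)$ and $D_+\ge\cA g_X(m+M)$.
The assertions follow from the second identity in \eqref{key}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{multi}]
Let $X_1<\dots<X_k$ be the critical points, and let $X_0:=-\infty$.
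Write $\Phi([-\infty,X_j])=[-m_j,M_j]$. Then $(m_0,M_0)=(0,0)$ and $(m_k,M_k)=(m,M)$.
Since $\Phi$ is monotone on $(X_{j-1},X_j)$, at most one coordinate changes from $j-1$ to $j$.
By symmetry, it suffices to show that a change $M_j>M_{j-1}$ is an upward step.

In this case $\Phi$ increases on $(X_{j-1},X_j)$, and $\Phi(X_{j-1})<M_{j-1}$ if $j\ge2$.
Hence every $\vp\in[M_{j-1},M_j]$ with $m_j+\vp>0$ equals $\Phi(X)$ for some $X\in(X_{j-1},X_j]$.
Lemma \ref{balance} applies at this point with $m_j$ in place of $m$.
It shows that $\vr_-$ is continuous on $[M_{j-1},M_j]$, where for $j=1$ we also use \eqref{Pc}.
By induction and Lemma \ref{transport}(b), $M_j\in I_-$.

By Lemma \ref{transport}(a) on $[X,X_j]$, the function $g_X$ is a restriction of $g:=g_{X_j}$.
For $\vp<M_j$, \eqref{bal} and \eqref{key} now give
\[
R_+(m_j,\vp)<\frac{\cK g(m_j+\vp)}{\sqrt{m_j+\vp}}\le\frac{\cK g(m_j+M_j)}{\sqrt{m_j+M_j}}=R_+(m_j,M_j).
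\]
Since $\Phi''(X_j)<0$, they also give $B_+(m_j,M_j)>0$.
Finally, for $j=1$ we have $\frac12(\Phi')^2\ge\max\{-W(\Phi),0\}$ on the infinite interval $(-\infty,X_1)$, which implies \eqref{T}.
\end{proof}

\subsection{Solvability}\label{S3.2}

As in \cite{BGK}, we choose trapped ions and trapped electrons alternately, one extremum at a time. Lemma \ref{crest} keeps their distributions nonnegative.

\begin{proof}[Proof of sufficiency in Theorem \ref{multi}]
Two consecutive steps in the same direction combine into one. We may therefore assume that the steps from $(m_{j-1},M_{j-1})$ to $(m_j,M_j)$, $1\le j\le k$, alternate.
We construct points $-\infty=X_0<X_1<\dots<X_k$ and a solution on $(-\infty,X_k]$ with the following properties for each $j$:
\begin{enumerate}[(i)]
\item $\Phi'\ne0$ on $(X_{j-1},X_j)$, the values of $\Phi$ at the two ends are $-m_j$ and $M_j$ in some order, and $X_j$ is a nondegenerate critical point. It is a maximum if the $j$-th step is upward, and a minimum otherwise.
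\item On $(X_{j-1},X_j)$, the functions $F_\pm$ have the form in Lemma \ref{build}. The ions with $E>m_j$ and the electrons with $E>M_j$ are given by the end states.
\end{enumerate}

By symmetry, suppose that the first step is upward. Then $R(M_1)\ge0$.
If $R(M_1)>0$, then \eqref{record} holds with $\beta=M_1$. If $R(M_1)=0$, then $W'(M_1)>0$ and \eqref{free} holds.
In both cases we take the left half of a solitary wave from Theorem \ref{main} with $\Phi''(0)<0$.

Suppose that the solution has been constructed up to $X_j$, $j<k$.
Using the symmetry again, we treat the case in which the next step is upward. Then $\Phi(X_j)=-m_j<0$.
We keep the functions of the energy that describe, on $(X_{j-1},X_j)$, all the electrons and the ions with $E>m_j$.
Let $\tilde\vr_-(\vp)$ and $\tilde\vr_+(\vp)$ be the densities of these two populations at the potential value $\vp$, multiplied by $e_-$ and $e_+$.
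The function $\tilde\vr_-$ is continuous on $[-m_j,M_j]$ by (ii), and it equals $\vr_-$ on $[M_j,M_{j+1}]$.
The function $\tilde\vr_+(\vp)=\int_{m_j}^\infty a_+(E)(E+\vp)^{-1/2}dE$ is finite at $\vp=-m_j$, and hence continuous for $\vp\ge-m_j$.
With $\tau_0:=m_j+M_j$ and $\tau_1:=m_j+M_{j+1}$, we can therefore define a $C^1$ function by
\[
U(\tau):=\int_{-m_j}^{\tau-m_j}(\tilde\vr_--\tilde\vr_+)\,d\vp,\qquad0\le\tau\le\tau_1.
\]

We check the hypotheses of Lemma \ref{crest} on $[0,\tau_1]$.
Let $g^0(s):=a_+(X_{j-1};m_j-s)$ for $0<s<\tau_0$.
Multiplying \eqref{Pb} by $\Phi'$ and integrating from $X_j$, we get $\frac12(\Phi')^2=(\cK g^0-U)(\Phi+m_j)$ on $(X_{j-1},X_j)$.
Thus $U\le\cK g^0$ on $[0,\tau_0]$, with equality at $\tau_0$.
By \eqref{key}, the function $S(\tau)=U(\tau)/\sqrt\tau$ satisfies $S\le S(\tau_0)$ on $[0,\tau_0]$.

Next, $\cK g^0(\tau_0)=W_+(m_j,M_j)$.
For $j\ge2$ this is \eqref{bal} at $X_{j-1}$, and for $j=1$ it is the definition of $W_+(m_1,0)$.
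The functions $U(m_j+\vp)$ and $W_+(m_j,\vp)$ thus agree at $\vp=M_j$, and they have the same derivative on $[M_j,M_{j+1}]$.
So they agree on that interval, and \eqref{step} yields $S<S(\tau_1)$ on $[0,\tau_1)$ and $S'(\tau_1)>0$.
Finally, $U'(0)=-\Phi''(X_j)<0$, so we may take $g_*=0$.

Lemma \ref{crest} gives $g$ such that $V:=\cK g-U$ is positive on $(0,\tau_1)$ and has simple zeros at both ends.
We continue $\Phi$ by
\[
X-X_j=\int_0^{\Phi(X)+m_j}\frac{d\tau}{\sqrt{2V(\tau)}}.
\]
It reaches $M_{j+1}$ at a finite point $X_{j+1}$, which is a nondegenerate maximum.
On $(X_j,X_{j+1})$ we use the two populations kept above, together with ions of energy $E=m_j-s$, $0<s<\tau_1$, given by the right side of \eqref{lift}.
Since $M_{j+1}\in I_-$, Lemma \ref{build} applies to both species, and $\Phi''=V'(\Phi+m_j)$ is the equation \eqref{Pb}.

No ion with $E<m_j$ is present at $X_j$. Hence $F_\pm$ are continuous in $L^1(\R^n)$ across $X_j$.
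It follows that $\Phi$ is $C^2$ there and that the weak form of \eqref{Pa} holds across $X_j$. This completes the induction.

For $X>X_k$, set $\Phi(X):=\Phi(2X_k-X)$ and $F_\pm(X,\xi):=F_\pm(2X_k-X,\xi)$.
The reflected pieces again have the form in Lemma \ref{build} and join continuously.
We obtain a localized wave of type $(m_k,M_k)$ with $2k-1$ critical points, all nondegenerate.
\end{proof}

\subsection{Maxwellian end states}\label{S3.3}

\begin{proof}[Proof of Theorem \ref{maxwell}]
Here $a_\pm(E)=N\sqrt{\kappa_\pm/\pi}\,e^{-\kappa_\pm E}$.
We have $I_-=(0,\infty)$, and \eqref{T} and \eqref{bohm} hold. The same is true after applying \eqref{mirror}.

\emph{Necessity.} Consider a wave with $M>0$. The function
\[
e^{\kappa_-\vp}D_+(m,\vp)=N-\int_m^\infty\frac{a_+(E)e^{\kappa_-\vp}}{\sqrt{E+\vp}}\,dE
\]
is strictly concave in $\vp$. It is nonnegative at $\vp=0$ and, by Lemma \ref{top}, at $\vp=M$.
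It is therefore positive in between, and $W_+(m,M)>W_+(m,0)\ge0$.
Lemma \ref{top} gives $B_+(m,M)>0$. By symmetry, \eqref{region} follows.

\emph{Sufficiency.} If $m=0$ or $M=0$, we use Corollary \ref{boltz} and \eqref{mirror}.
For the other types we need two properties of $B_\pm$. With $L:=m+M$, the definition of $B_+$ gives
\begin{gather}
B_+(m,M)=\int_0^\infty p(E)\frac{a_-(E)}{\sqrt E}\,dE-\int_0^\infty r(E)\frac{a_+(E)}{\sqrt E}\,dE,\label{Bpr}\\
p(E):=2\sqrt E\,(E+m)[E-M]_+^{-1/2}-2E,\qquad r(E):=2E-\frac{2\sqrt E\,\max\{E-m,0\}}{\sqrt{E+M}}.\notag
\end{gather}
The first integral in \eqref{Bpr} equals
\begin{equation}\label{el}
\frac N{\kappa_-}\bigl\{(1+2\kappa_-L)e^{-\kappa_-M}-1\bigr\}=N(2m+M)+O(L^2).
\end{equation}
The inequality $(1+t)^{-1/2}\ge1-t/2$ for $t>-1$ shows that
\begin{equation}\label{pr}
0\le r(E)\le\min\{2E,2m+M\},\qquad p<0\ \text{ on }(0,M),\qquad p\ge2m+M\ \text{ on }(M,\infty).
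\end{equation}
In particular, $B_+$ is continuous.

First, $2m+M-r(E)\ge L/2$ for $E\le L/4$.
By \eqref{Bpr}--\eqref{pr}, $B_+\ge cL^{3/2}-CL^2$ for small $L$, with $c>0$.
Thus $B_+>0$ for all small $L>0$.

Second, $p$ and $r$ are homogeneous of degree one in $(E,m,M)$. Hence, for $t>0$,
\[
\frac{e^{t\kappa_-M}}{t^{3/2}}B_+(tm,tM)=\frac N{\sqrt\pi}\int_0^\infty e^{-t(x-\kappa_-M)}\Bigl\{p\Bigl(\frac x{\kappa_-}\Bigr)-r\Bigl(\frac x{\kappa_+}\Bigr)\Bigr\}\frac{dx}{\sqrt x}.
\]
By \eqref{pr}, the expression in braces is nonpositive for $x<\kappa_-M$ and nonnegative for $x>\kappa_-M$.
So the right side is nonincreasing in $t$.
Therefore $B_+(m,M)>0$ implies $B_+(tm,tM)>0$ for $0<t\le1$.
Both properties also hold for $B_-$.

Now let $m,M>0$ satisfy \eqref{region}.
A segment on which $M$ increases, $m$ is fixed, and $B_+>0$ (away from the origin) is an upward step, and similarly for downward steps.
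For small $t_0>0$, the first property shows that we can pass from $(0,0)$ to $(0,t_0M)$ and then to $(t_0m,t_0M)$.
By the second, the compact segment from $(t_0m,t_0M)$ to $(m,M)$ lies in the open set where $B_+>0$ and $B_->0$.
A sufficiently fine staircase along this segment consists of steps.
Theorem \ref{multi} gives a wave of type $(m,M)$.

\emph{The last two assertions.}
By \eqref{Bpr}--\eqref{pr}, the condition \eqref{region} implies $e^{\kappa_-M}<1+2\kappa_-L$ and $e^{\kappa_+m}<1+2\kappa_+L$.
Hence $L<\sum_\pm\kappa_\pm^{-1}\log(1+2\kappa_\pm L)$, which bounds $L$.

Direct differentiation gives $\partial_mB_+=2D_+$.
At $(0,\bar\beta)$ we have $B_+=0$ and $2D_+=W(\bar\beta)/\bar\beta>0$. So $B_+(m,\bar\beta)>0$ for small $m>0$.
For $M=0$ we have $p=2m$ and $r=2\min\{E,m\}$, so that $B_+(m,0)>0$ for all $m>0$.
By symmetry, $B_-(0,\bar\beta)>0$.
By continuity, \eqref{region} holds for a small $m>0$ and some $M>\bar\beta$.
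\end{proof}

\end{document}
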